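\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lv}{\underline v}
\title{Unraveling of Intermediated Auctions without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A seller of one good receives direct first-price bids and an offer from an intermediary, and accepts the highest. Mazorra, Pan and Schlegel proved that, with i.i.d.\ values, a second-price intermediary has no effect on the outcome of any symmetric equilibrium. We study what happens without these assumptions.

With i.i.d.\ values, \emph{every} Bayes--Nash equilibrium has the standard first-price outcome. This holds for \emph{every} intermediary that pays no subsidies and whose offer is deterministic and does not rise when a bidder leaves. With arbitrary independent atomless values, a second-price intermediary never makes a sale, provided that the supports have a common lowest point or that nobody overbids with it. The two results cannot be merged: other formats can survive with asymmetric bidders.

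With correlated values, the second-price intermediary unravels in every symmetric equilibrium if the joint density is symmetric, continuous and positive on a closed cube. Positive correlation alone is not enough. For three or more bidders there are affiliated values under which the intermediary captures the whole market.
\end{abstract}

\section{Introduction}
Under enshrined proposer-builder separation, a builder can reach the proposer of an Ethereum block in two ways. She can bid directly and pay her bid, or she can use a relay, which runs its own auction and forwards an offer. The proposer takes the best offer. Which relay auctions can survive next to the direct channel?

\citet{MPS} introduced a model of this market and showed that a sealed second-price relay cannot. Whether bidders must choose one channel (their Theorem~1) or may use both (their Theorem~2), every symmetric equilibrium has the allocation and payment of the ordinary first-price auction. These theorems concern one relay format, symmetric equilibria and i.i.d.\ values. Each restriction matters for the application. Relays choose their own rules, second-price auctions have many asymmetric equilibria, and builders differ in strength while sharing much of their order flow.

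We first show that with i.i.d.\ values neither the format nor the symmetry of the equilibrium plays a role (Theorem~\ref{thm:any}). The result allows several relays, other pricing rules, reserve prices, fees, favoritism and Sybil bids.

Second, we allow each bidder her own value distribution. The second-price relay still unravels, in all equilibria and without any regularity condition (Theorem~\ref{thm:asym}). This is the hardest of the three results, and here the format does matter (Proposition~\ref{prop:format}).

Third, we turn to correlation. \citet[Section~2.1]{MPS} expect their conclusions to extend to positively correlated values. We confirm unraveling for densities that are continuous and bounded away from zero, whatever the sign of the correlation (Theorem~\ref{thm:corr}). For general affiliated values it fails as soon as there are three bidders (Propositions~\ref{prop:two} and~\ref{prop:aff}).

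Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} contains the results, which Table~\ref{tab} lists. Section~\ref{sec:conclusion} states what remains open.

\begin{table}[t]
\centering\small
\caption{Summary of results.}\label{tab}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Section & Setting & Result\\
\midrule
\S\ref{sec:any} & I.i.d.\ values, general relay & Every equilibrium has the standard first-price outcome (Theorem~\ref{thm:any}).\\
\S\ref{sec:asym} & Independent values, second-price relay; common lowest value or no overbidding & The relay unravels in every equilibrium (Theorem~\ref{thm:asym}).\\
\S\ref{sec:asym} & Independent values, general relay & The relay can survive (Proposition~\ref{prop:format}).\\
\S\ref{sec:corr} & Symmetric positive continuous density, second-price relay & The relay unravels in every symmetric equilibrium (Theorem~\ref{thm:corr}).\\
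\S\ref{sec:corr} & Affiliated values, second-price relay, $n\ge3$ & The relay can make every sale (Proposition~\ref{prop:aff}).\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Competing Auctions \& Related Literature}
The closest work is \citet{MPS}. We take from it the model and one device that we use throughout: divide a bidder's payoff by her equilibrium utility, and bound the contribution of each price by the deviation to a direct bid at that price. They integrate the resulting inequalities against the common strategy. Without a common strategy, or with correlation, the inequalities have to be combined differently.

In the literature on \emph{competing sellers} that follows \citet{McAfee}, each auction sells its own good. This is also true in \citet{PLST}, where ad exchanges converge to first-price rules because bidders use one strategy across exchanges. Other aspects of \emph{intermediation} are studied by \citet{LRTWZ}, who consider a monopolist intermediary, and by \citet{LZCLW}, who model block building before and after enshrinement.

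On \emph{equilibrium uniqueness}, \citet{CH} rule out asymmetric equilibria in a class of symmetric auctions that includes the first-price auction. With no relay, Theorem~\ref{thm:any} reduces to this known uniqueness. Our proof is different and rests on the inequality of \citet{LW}. \citet{FLN} analyze \emph{coarse equilibria} of the first-price auction through the distribution of the price. We work with the same object, and the random price in Proposition~\ref{prop:format} is modeled on their low-revenue equilibrium.

\section{Modeling Considerations}\label{sec:model}

\subsection{Private Values}
There are $n\ge2$ risk-neutral bidders with private values $V_i\ge0$. An \emph{equilibrium} is a Bayes--Nash equilibrium, possibly asymmetric and mixed, with independent randomization. Statements about values and bids hold up to null sets.

\subsection{General Relays}
Bidder $i$ submits a direct bid $B_i\ge0$ and sends the relay a message $s_i$. The null message $\emptyset$ means that she stays away. Every pair $(b,\emptyset)$ is feasible, while other pairs may be forbidden. The relay makes the seller an offer $o(s)\ge0$, a measurable function of the messages that is zero if all are null. The \emph{price} is
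\[
p=\max\{o(s),B_1,\dots,B_n\}.
\]
If $p=0$, the good is unsold. If $o(s)>\max_iB_i$, the relay is \emph{selected} and gives the good to one of its participants, possibly at random. Otherwise a highest direct bidder wins. Ties within an auction are broken by any, possibly random, rule that depends only on the set of tied bidders. A bidder who stays away from the relay pays her bid if she wins and nothing otherwise. We assume:
\begin{itemize}
\item[(R1)] Leaving does not raise the offer: $o(\emptyset,s_{-i})\le o(s)$.
\item[(R2)] There are no subsidies: the winner pays at least $p$, and no payment is negative.
\end{itemize}
Several such relays form a single one, whose offer is the largest of theirs. A message can also be a list of bids under different identities.

Every equilibrium of the stand-alone first-price auction remains an equilibrium, with null messages, when a relay is added. Indeed, a lone participant generates a known offer, and she does at least as well by bidding directly or abstaining. The question is whether the relay creates other outcomes.

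\subsection{The Second-Price Relay}
Here the message is a bid $W_i\ge0$, with $0$ as the null message. The offer is the second-highest $W_i$. If the relay is selected, its highest bidder wins. The winner pays $p$ and nobody else pays. Under \emph{multi-homing} all pairs $(B_i,W_i)$ are feasible. Under \emph{single-homing} one coordinate must be zero. All our results cover both regimes. We call a pair \emph{active} if $W_i>B_i$ and \emph{passive} otherwise.

\section{Results}\label{sec:results}
The proofs of Lemma~\ref{lem:key} and Theorem~\ref{thm:corr} are in Appendix~\ref{app}.

\subsection{I.I.D.\ Values: First-Price Auction vs Any Relay}\label{sec:any}

\begin{theorem}[Unique outcome]\label{thm:any}
Let the values be i.i.d.\ from an atomless distribution $F$ whose support has lowest point $\lv$, and let the relay satisfy (R1) and (R2). In every equilibrium, almost surely, the bidder with the highest value $v$ wins and pays
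\[
p=b^{\mathrm{FP}}(v):=v-\frac{\int_{\lv}^vF(t)^{n-1}\,dt}{F(v)^{n-1}},
\]
and no other payment is made.
\end{theorem}

Fix an equilibrium with independent values. Let $U_i(v)$ be the supremum of the payoffs that bidder $i$ can obtain with value $v$. It is convex and nondecreasing in $v$. Let $p_{-i}$ be the price when her action is replaced by $(0,\emptyset)$, and put
\[
P(x)=\Pr[p\le x],\qquad P_{-i}(x)=\Pr[p_{-i}\le x],\qquad p_0=\operatorname{ess\,inf}p.
\]

\begin{lemma}\label{lem:out}
We have $p_{-i}\le p$ and
\begin{equation}\label{eq:out}
U_i(v)\ge(v-x)P_{-i}(x)\qquad\text{for all }v,x\ge0.
\end{equation}
Types above $p_0$ have positive payoff, and types below $p_0$ never win. If all supports have the same lowest point $\lv$, then $p_0\le\lv$.
\end{lemma}
\begin{proof}
The first claim is (R1). A direct bid slightly above $x$ wins whenever $p_{-i}\le x$, which gives \eqref{eq:out}. Since $P_{-i}\ge P>0$ above $p_0$, types above $p_0$ have positive payoff. A type below $p_0$ never gains and makes a loss whenever she wins, so she never wins. If $p_0>\lv$, the good is always sold, although with positive probability all values are below $p_0$.
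\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
We use the Loomis--Whitney inequality in the form of \citet{Finner}: in a product of $n$ probability spaces, if the event $E_i$ does not depend on coordinate $i$, then $\Pr[\bigcap_iE_i]^{n-1}\le\prod_i\Pr[E_i]$. With $E_i=\{p_{-i}\le x\}$ it gives $P^{n-1}\le\prod_iP_{-i}$. Define
\[
Q=P^{(n-1)/n},\qquad U_0(v)=\sup_{x\ge0}\,(v-x)Q(x).
\]
By Lemma~\ref{lem:out}, $0<U_0\le(\prod_iU_i)^{1/n}$ above $\lv$. The inequality of arithmetic and geometric means therefore gives $\sum_iU_i/U_0\ge n$.

Let $V^*$ be the winner's value. Since all values have the same distribution,
\begin{equation}\label{eq:chain}
n\le\sum_i\E\frac{U_i(V_i)}{U_0(V_i)}
\le\E\left[\frac{V^*-p}{U_0(V^*)};\ p>0\right]
\le\E\frac1{Q(p)}\le\int_0^1u^{-(n-1)/n}\,du=n.
\end{equation}
The second inequality is (R2), and the third is the definition of $U_0$. The fourth holds because $P(p)$ stochastically dominates the uniform distribution.

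So all four are equalities. Hence $\sum_iU_i/U_0=n$ holds $F$-almost everywhere, the winner pays exactly $p$, nobody else pays, the good is sold, $P(p)$ is uniform, and
\begin{equation}\label{eq:tight}
U_0(V^*)=(V^*-p)Q(p).
\end{equation}
Thus $Q(p)$ is a subgradient of the convex function $U_0$ at $V^*$. The distribution $F^*$ of $V^*$ is atomless, so $Q(p)=U_0'(V^*)$. The uniform variable $P(p)$ is therefore a nondecreasing function of $V^*$, and it must equal $F^*(V^*)$. Restricting \eqref{eq:chain} to values at most $t$ gives
\[
nF(t)=\E\big[F^*(V^*)^{-(n-1)/n};\ V^*\le t\big]=nF^*(t)^{1/n}.
\]
So $F^*=F^n$, which means that $V^*=\max_iV_i$.

We now have $U_0'=F^{n-1}$ at $F$-almost every point. This extends to all of $(\lv,\infty)$, because $F$ is continuous and the one-sided derivatives of $U_0$ are nondecreasing and at most one. By \eqref{eq:tight}, $U_0(V^*)\le V^*F(V^*)^{n-1}$, so $U_0(v)\to0$ as $v\downarrow\lv$. Hence $U_0(v)=\int_{\lv}^vF^{n-1}$, and \eqref{eq:tight} reads $p=b^{\mathrm{FP}}(V^*)$.
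\end{proof}

\citet{MPS} note that Sybil bids create further equilibria, in which bidders imitate a first-price auction inside the relay. Theorem~\ref{thm:any} shows that Sybil bids create no further outcomes.

\subsection{Asymmetric Bidders: First-Price vs Second-Price Auction}\label{sec:asym}

\begin{theorem}[Unraveling with asymmetric bidders]\label{thm:asym}
Let the values be independent with atomless distributions, and let the relay be second-price. Consider any equilibrium, and suppose that
\begin{itemize}
\item[(a)] the supports of the values have the same lowest point, or
\item[(b)] $W_i\le V_i$ almost surely for every $i$.
\end{itemize}
Then the relay is selected with probability zero, and the allocation and payments are those of an equilibrium of the stand-alone first-price auction. In case (a), the direct bids themselves form that equilibrium.
\end{theorem}

In the model of \citet{MPS}, Theorems~\ref{thm:any} and~\ref{thm:asym} give $B_i=b^{\mathrm{FP}}(V_i)$ for every bidder in every equilibrium. The proof uses two lemmas. The first deals with ties.

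\begin{lemma}\label{lem:ties}
Almost surely, nobody wins at a price above her value, and nobody loses a tie for the top bid of the selected auction at a positive price below her value.
\end{lemma}
\begin{proof}
Let type $v$ use $(B,W)$. If $B\ge v$, no win is profitable, and abstaining avoids all losses. If $W\le B<v$, consider the deviation $(B+\eps,0)$. If $B<\min\{v,W\}$, consider $(B+\eps,v)$ when $B>0$ and $(0,v)$ when $B=0$. These deviations are feasible. For small $\eps$ they avoid all losses, keep every profitable win at an extra cost of at most $\eps$, and win all the ties in question. Let $\eps\downarrow0$.
\end{proof}

The second lemma is a statement about measures on intervals. For each $j$, let $\mu_j$ be a finite measure on $\{(b,w):0<b<w<1\}$ with atomless marginals. Put $K_j(x)=\mu_j(w\le x)$ and $R_j(x)=\mu_j(b\le x<w)$. Let $H_j$ be a continuous function on $[0,1]$ such that $H_j-K_j$ is nonnegative and nondecreasing. Define
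\[
r_j=\frac{R_j}{H_j},\qquad dk_j=\frac{dK_j}{H_j},\qquad
\Pi_{-i}=\prod_{j\ne i}H_j,\qquad S_{-i}=\sum_{j\ne i}r_j,\qquad k_{-i}=\sum_{j\ne i}k_j.
\]
Let $\theta_i=1/(1+S_{-i})$ where $\Pi_{-i}>0$, and $\theta_i=0$ elsewhere. For $x\le y$ set
\[
\Theta_i(x,y)=\theta_i(x)+\int_x^y\theta_i\,dk_{-i}.
\]

\begin{lemma}\label{lem:key}
If $\Theta_i(b,w)\ge1$ for every $i$ and $\mu_i$-almost every $(b,w)$, then $\Theta_i(b,w)=1$ for every $i$ and $\mu_i$-almost every $(b,w)$.
\end{lemma}

In the auction, $\Theta_i(b,w)$ bounds the payoff of an active pair relative to that of the best direct bid. The lemma says that if no user of the relay loses by using it, then none gains.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Call a type \emph{high} if it exceeds $p_0$ and \emph{low} if it is below $p_0$. In case (a) all types are high. In both cases, a bidder whose relay bid sets the price is almost surely high.

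\emph{Step 1: removing atoms.} Cut the bid axis at each atom $d$ of any $B_j$ or $W_j$ and insert an interval there, with summable lengths. Give a bid equal to $d$ an independent uniform \emph{position} in one quarter of that interval. From left to right, the quarters are for relay bids of types below $d$, other relay bids, direct bids of types below $d$, and other direct bids. Map the enlarged axis increasingly into $(0,1)$. Write $(b_j,w_j)$ for the positions of $(B_j,W_j)$ and $\pi(x)$ for the amount of money at position $x$.

Positions are atomless. The relay is selected exactly when the second-highest $w_j$ exceeds every $b_j$. By Lemma~\ref{lem:ties}, the winner almost surely has the highest position in the selected auction.

\emph{Step 2: every price paid is an optimal direct bid.} Let $\mu_j$ be the law of $(b_j,w_j)$ restricted to the event that $j$ is high and active. Let $H_j(x)=\Pr[b_j\le x,\ w_j\le x]$. An active pair at $(b,w)$ wins directly if all opposing positions are below $b$. It wins through the relay if the highest opposing position is a relay bid at some $t\in(b,w)$. So for a high type $v$ using this pair,
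\begin{equation}\label{eq:pay}
U_i(v)\le(v-\pi(b))\Pi_{-i}(b)+\int_b^w(v-\pi(t))\Pi_{-i}(t)\,dk_{-i}(t).
\end{equation}
If all opposing positions are at most $x$, except possibly one relay bid, then $p_{-i}\le\pi(x)$. Hence $\Pi_{-i}(x)\le\theta_i(x)P_{-i}(\pi(x))$, and by \eqref{eq:out}
\begin{equation}\label{eq:dev}
(v-\pi(x))\Pi_{-i}(x)\le\theta_i(x)\,(v-\pi(x))^+P_{-i}(\pi(x))\le\theta_i(x)U_i(v).
\end{equation}
As $U_i(v)>0$, these inequalities give $\Theta_i(b,w)\ge1$. By Lemma~\ref{lem:key}, $\Theta_i(b,w)=1$. So \eqref{eq:dev} is tight at $b$ and at $k_{-i}$-almost every point of $(b,w)$. Consequently, almost surely when $i$ wins,
\begin{equation}\label{eq:opt}
U_i(V_i)=(V_i-p)P_{-i}(p).
\end{equation}
This also holds for passive pairs, which pay $B_i$ and win with probability at most $P_{-i}(B_i)$.

\emph{Step 3: equivalent first-price bids.} By \eqref{eq:out} and \eqref{eq:opt}, $P_{-i}(p)$ is a subgradient of $U_i$ at $V_i$. Values are atomless, so it equals $U_i'(V_i)$. Whenever a high type wins, she therefore pays the same amount
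\[
\beta_i:=V_i-U_i(V_i)/U_i'(V_i)\ge p_0.
\]
By \eqref{eq:opt}, her winning probability is $P_{-i}(\beta_i)$. She can win only if $p_{-i}\le\beta_i$, so she almost surely wins whenever $p_{-i}\le\beta_i$. It follows that the good is sold and that every high loser $j$ has $\beta_j<p_{-j}\le p$.

For a low type put $\beta_j=\max\{B_j,W_j\}$. Then $W_j<p_0$ by (b), and $B_j\le p_0$ since she would otherwise sometimes win. Thus $p=\max_j\beta_j$. With $\Gamma_j$ the distribution function of $\beta_j$, we claim that
\begin{equation}\label{eq:fp}
U_i(v)\ge(v-x)\prod_{j\ne i}\Gamma_j(x)\qquad\text{for all }v,x\ge0.
\end{equation}
It suffices to show $P_{-i}\ge\prod_{j\ne i}\Gamma_j$. The event $\{p\le x\}$ lies in both of the independent events $\{\beta_i\le x\}$ and $\{p_{-i}\le x\}$, so $\prod_j\Gamma_j\le\Gamma_iP_{-i}$. This settles $x>p_0$, where $\Gamma_i>0$, and $x=p_0$ by right continuity. For $x<p_0$, the inequality $\beta_j\le x$ means that both bids of $j$ are at most $x$, and the claim follows again.

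\emph{Step 4: the relay is not selected.} Suppose that with positive probability $i$ wins through the relay and $j$ sets the price. Then $\beta_i=W_j$, and $\beta_i>\beta_j\ge p_0$ because $j$ is high. By independence, $\beta_i$ has an atom at some $d>p_0$. No other $\beta_l$ has an atom at $d$, since high types never tie for the largest $\beta$.

By \eqref{eq:fp}, lowering the bid $d$ is unprofitable. So some opponent $l$ has $\beta_l\in(d-\eps,d)$ with positive probability for every $\eps>0$. The margins $V_l-\beta_l$ of these types are at least $U_l(d-\eps)$, which is bounded away from zero for small $\eps$. But $\prod_{h\ne l}\Gamma_h$ jumps at $d$, so these types violate \eqref{eq:fp} at $x=d$.

Hence the relay is never selected, and $\beta_j=B_j$ for all high types. The profile $(\beta_j)$ differs from $(B_j)$ only by raising some bids of low types to levels below $p_0$. It gives the same outcome in the stand-alone auction, where it is an equilibrium by \eqref{eq:fp}.
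\end{proof}

The hypotheses cannot simply be dropped. With the deterministic values $(2,1,1)$, bidding truthfully in the relay alone is an equilibrium. For an example in which (a) and (b) fail, let $V_1$ be uniform on $[4,5]$ and $V_2,V_3$ uniform on $[0,1]$. Take $W=(V_1,1+V_2,1+V_3)$ and no direct bids. Bidders 2 and 3 cannot win at a price below $1$. Bidder 1 earns $v-2+\frac13$. A direct bid $2-y$ with $y\in[0,1]$ would earn her $(v-2+y)(1-y^2)\le v-2+\frac18$. So this is an equilibrium in which the relay makes every sale.

Nor does the theorem extend to the relays of Theorem~\ref{thm:any}.

\begin{proposition}\label{prop:format}
There are three independent atomless values satisfying (a), a relay satisfying (R1) and (R2), and an equilibrium whose outcome is not that of any first-price equilibrium.
\end{proposition}
\begin{proof}
Let $V_3$ be uniform on $[0,1]$. Let each of $V_1,V_2$ be uniform on $[0,1]$ with probability $1/200$, and uniform on $[65,66]$ otherwise. Bidders 1 and 2 may join the relay instead of bidding directly. Bidder 3 may, besides bidding directly, name a number $\omega\in[1,65]$; if she does not, $\omega=1$. If somebody joins, the relay offers $\omega$ and, when selected, sells to a uniformly chosen joiner at that price. Otherwise it offers $0$. This satisfies (R1) and (R2).

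Let all types in $[0,1]$ bid $2v/3$ directly, and let all types in $[65,66]$ join. Let bidder 3 draw $65-\omega$ from $\{2,4,\dots,64\}$ with $\Pr[65-\omega\ge2^k]=2^{1-k}$. Types in $[0,1]$ can profit only if nobody joins, and then they face the standard auction with three uniform bidders. A joiner earns at least $\E[65-\omega]/2=7/2$. A direct bid $65-y$ would earn her at most
\[
\tfrac{66}{200}+1+y^+\Pr[65-\omega\ge y]\le3.33.
\]
So this is an equilibrium. A joiner's price is random given her value. In a first-price equilibrium, by the subgradient argument of Step~3, almost every type with positive payoff uses a single bid.
\end{proof}

If bidder 3 is removed and the relay draws $\omega$ itself, the same construction works with direct bids $v/2$, and the values are i.i.d. Thus Theorem~\ref{thm:any} needs the offer to be a deterministic function of the messages.

\subsection{Correlated Values: First-Price vs Second-Price Auction}\label{sec:corr}
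Throughout this section the relay is second-price.

\begin{theorem}[Unraveling with correlated values]\label{thm:corr}
Let $F$ be atomless with bounded support and lowest point $\lv$. Suppose that the values have a symmetric density $g$ with respect to $F^{\otimes n}$ that is bounded, bounded away from zero, and continuous at $(\lv,\dots,\lv)$. Then in every symmetric equilibrium $W_i\le B_i$ almost surely. Consequently the relay is never selected, and the direct bids form an equilibrium of the stand-alone first-price auction.
\end{theorem}

With two bidders, no assumption on the distribution is needed.

\begin{proposition}\label{prop:two}
Let $n=2$ and let the values have any joint distribution. In every equilibrium with $W_i\le V_i$, the relay is selected with probability zero.
\end{proposition}
\begin{proof}
Let $A$ be the event that the relay is selected. On $A$ both bidders are active, so $B_i<V_i$, and $p>B_i$. An active bidder can drop her relay bid and raise $B_i$ slightly. She keeps her wins outside $A$, and on $A$ she wins whenever $B_i\ge B_j$. Conditional on her value and action, optimality gives
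\[
(V_i-B_i)\Pr[A,\ B_i\ge B_j]\le\E[V_i-p;\ A,\ i\text{ wins}]\le(V_i-B_i)\Pr[A,\ i\text{ wins}].
\]
The last inequality is strict if its right side is positive. Divide by $V_i-B_i$, take expectations and sum over $i$. If $\Pr[A]>0$, we obtain $\Pr[A]<\Pr[A]$.
\end{proof}

With three or more bidders, Theorem~\ref{thm:corr} fails once the density may vanish on the boundary. Recall that a density is \emph{affiliated} if $g(x\vee y)g(x\wedge y)\ge g(x)g(y)$ \citep{MW}.

\begin{proposition}\label{prop:aff}
For every $n\ge3$ there is a symmetric affiliated density, continuous on $[0,1]^n$ and positive on $(0,1]^n$, for which $(B_i,W_i)=(0,V_i)$ is an equilibrium. In it, the relay makes every sale.
\end{proposition}
\begin{proof}
Put $a=3(n+1)$ and $d=4(n+1)$, and let
\[
g(v)\propto\big(\min_iv_i\big)^{n(a+1)+1}\prod_iv_i^{-(a+1)}.
\]
The right side is at most $\min_iv_i$, so $g$ extends continuously by zero. The function $\min_iv_i$ satisfies the affiliation inequality, and therefore so does $g$.

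Fix a bidder with value $v$, and let $Y_1>Y_2$ be the two highest opposing values. Integrating out the lower values shows that, on $\{y_2<v\}$, their conditional density is $C(a+d)\,y_1^{-a-1}y_2^{a+d-1}$ for some $C=C(v)$. So $Y_1$ has density $Cy^{d-1}$ below $v$, and the proposed strategy earns
\[
\E(v-Y_1)^+=\frac{Cv^{d+1}}{d(d+1)}.
\]
An active pair pays at least $Y_1$ when it wins, so it earns no more. A passive pair with direct bid $x<v$ earns
\[
(v-x)\Pr[Y_2\le x]\le C(v-x)x^d\Big(\frac1d+\frac1a\Big)
\le\frac{Cv^{d+1}}{d(d+1)}\cdot\frac{1+d/a}{(1+1/d)^d}.
\]
The last factor is at most $\frac73(\frac45)^4<1$.
\end{proof}

In this example the losing values lie close together. A direct bid must still beat the second-highest opposing value, so leaving the relay saves too little to be worthwhile.

\section{Conclusion}\label{sec:conclusion}
With i.i.d.\ bidders, a direct first-price channel determines the outcome against every relay in our class. Against a second-price relay, its effect is also robust to asymmetry and to well-behaved correlation. Our examples show two ways in which a relay can nevertheless survive: by making its offer random, or by serving bidders whose values are strongly clustered.

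We have not settled asymmetric equilibria with correlated values and three or more bidders. Theorem~\ref{thm:corr} uses symmetry, and Theorem~\ref{thm:asym} uses independence. We have also assumed that direct bids are sealed, so the results do not address the leakage problem studied by \citet{MPS}.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:key}}
We construct a nonincreasing function $\xi$ with $\xi(1)=0$ that is constant only if the conclusion holds. We then show that $\xi$ cannot be positive near the left end of its domain. All functions that we differentiate are continuous and locally of bounded variation, so the ordinary chain rule applies.

\paragraph{Step 0: reduction to $dH_j=dK_j$.}
Put $\hat H_j(x)=\exp(-k_j([x,1]))$ and $d\hat\mu_j=(\hat H_j(w)/H_j(w))\,d\mu_j$. Then $\hat\mu_j$ has the same null sets as $\mu_j$, and $d\hat K_j=\hat H_j\,dk_j=d\hat H_j$. In particular $\hat k_j=k_j$. Where $H_j>0$, we have $dk_j\le d\log H_j$, so $\hat H_j/H_j$ is nonincreasing and $\hat r_j\le r_j$. Hence $\hat\Theta_i\ge\Theta_i$, and it suffices to prove the lemma for the new data. From now on $dH_j=dK_j$.

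\paragraph{Step 1: the potential.}
Let $G_j(x)=H_j(x)+R_j(x)=H_j(0)+\mu_j(b\le x)$ and $d\ell_j=dG_j/H_j$. Write $\Pi,S,k$ for the product and sums over all bidders, and $S_{-ij}$ for the sum that omits $i$ and $j$. Put $q=1/(1+S)$, $Z=\Pi/q$ and $Z_{-i}=\Pi_{-i}/\theta_i$. From $dk_j=d\log H_j$ and $dr_j=d\ell_j-(1+r_j)\,dk_j$ we get
\begin{equation}\label{eq:Z}
\begin{aligned}
d\log Z&=\sum_id\nu_i,& d\nu_i&:=q\,(d\ell_i+r_i\,dk_{-i}),\\
d\log Z_{-i}&=\theta_i\,d\Lambda_i,& d\Lambda_i&:=\sum_{j\ne i}(d\ell_j+S_{-ij}\,dk_j).
\end{aligned}
\end{equation}
So $Z_{-i}$ is nondecreasing. Since $\theta_i\,dk_{-i}=d\Pi_{-i}/Z_{-i}$, it follows that
\begin{equation}\label{eq:mono}
\Theta_i(x,y)\ge\theta_i(y),\quad\text{and hence}\quad\Theta_i(x,w)\ge\Theta_i(y,w),\qquad x\le y\le w.
\end{equation}
Let $x_0=\inf\{x:\Pi(x)>0\}$. On $(x_0,1]$ define
\[
M_i(x)=H_i(0)+\int_{\{b\le x\}}\min\{1,\Theta_i(b,x)\}\,d\mu_i,\qquad
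e_i=\frac{M_iZ_{-i}}{Z},\qquad \xi=\log\frac{\prod_iM_i}{Z}.
\]
By hypothesis the integrand is $1$ when $w\le x$. With \eqref{eq:mono}, this gives
\[
Z/Z_{-i}=H_i+\theta_iR_i\le M_i\le G_i.
\]
Thus $1\le e_i\le M_i/H_i\le1+r_i$ and $\xi(1)=0$. Moreover
\[
dM_i=\theta_i\,(dG_i+R_i^\circ\,dk_{-i}),\qquad R_i^\circ(x):=\mu_i(b\le x,\ \Theta_i(b,x)<1)\le R_i(x),
\]
so $d\log M_i\le d\nu_i/e_i$. Therefore $-d\xi=d\sigma:=\sum_id\sigma_i$, where
\begin{equation}\label{eq:sigma}
d\sigma_i:=d\nu_i-d\log M_i\ge(1-1/e_i)\,q\,r_i\,dk_{-i}\ge0.
\end{equation}

\paragraph{Step 2: it suffices to show $\xi\equiv0$.}
No $k_j$ charges $[0,x_0]$. Indeed, if $x_0>0$ then some $H_{i_0}(x_0)=0$, which settles $j=i_0$. For $j\ne i_0$ we have $\theta_j=0$ on $[0,x_0]$, so the hypothesis excludes $w\le x_0$.

If $\xi\equiv0$, every $\sigma_i$ vanishes. This forces $R_i^\circ=R_i$ at $k_{-i}$-almost every point. By Fubini's theorem, for $\mu_i$-almost every $(b,w)$ we have $\Theta_i(b,x)<1$ for $k_{-i}$-almost every $x\in(b,w)$. Since $\theta_i(b)\le1$ and $k_{-i}$ is atomless, $\Theta_i(b,w)\le1$, as required.

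If $\Pi(0)>0$, then $\xi(x)\to0$ as $x\downarrow0$, so $\xi\equiv0$. It remains to derive a contradiction when $\Pi(x_0)=0$ and $\xi\ge\delta>0$ on some interval $(x_0,x_1]$. We now work on that interval.

\paragraph{Step 3: pointwise bounds.}
We have $e^\xi=q\prod_l(M_l/H_l)$ and $e^\xi/e_i=\theta_i\prod_{l\ne i}(M_l/H_l)$. Also $q(1+r_i)\le1$, and $\theta_i(1+r_j)\le1$ for $j\ne i$. Hence
\begin{equation}\label{eq:pt}
\xi\le\sum_{l\ne i}\log\frac{M_l}{H_l}\le S_{-i},\qquad \xi-\log e_i\le S_{-ij}.
\end{equation}
Next, $e_l=(1-qr_l)M_l/H_l$, and for each $j$
\[
\prod_{l\ne j}(1-qr_l)\ge1-qS_{-j}=q(1+r_j)\ge qM_j/H_j.
\]
So $\prod_{l\ne j}e_l\ge e^\xi$. At every point and for every $j$, some $l\ne j$ therefore has $e_l\ge E:=e^{\delta/(n-1)}$, and then $r_l\ge E-1$. Summing \eqref{eq:sigma} yields
\begin{equation}\label{eq:clock}
d\sigma\ge\frac{(E-1)^2}{E}\,q\,dk.
\end{equation}

\paragraph{Step 4: if $\Pi_{-i}(x_0)=0$, then $\theta_i(y)\to0$ as $y\downarrow x_0$.}
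Suppose that $\theta_i(y)\ge3\eta>0$ along a sequence $y\downarrow x_0$. All limits in this step are along that sequence. By \eqref{eq:pt}, $\xi(y)\le1/\eta$, so $\sigma$ is a finite measure.

Because $\Pi_{-i}(x_0)=0$, there is an interval $I=[x,y]$ with $x>x_0$ and $k_{-i}(I)=1$. As $Z_{-i}$ is nondecreasing, $\theta_i\ge\theta_i(y)/e\ge\eta$ on $I$. We have $\sigma(I)\to0$, and so $\int_Iq\,dk\to0$ by \eqref{eq:clock}. Since $1-qr_i=q/\theta_i\le q/\eta$ on $I$, inequality \eqref{eq:sigma} gives
\[
\int_I(1-1/e_i)\,dk_{-i}\le\sigma(I)+\frac1\eta\int_Iq\,dk\to0.
\]
Thus $e_i\to1$ in $k_{-i}$-measure on $I$. On the other hand, \eqref{eq:Z} and \eqref{eq:pt} give, on $I$,
\begin{align*}
d\log e_i&=(\theta_i-q)\,d\Lambda_i-qS_{-i}\,dk_i-d\sigma_i\\
&\ge\eta\,(\delta-\log e_i)^+\,dk_{-i}-(\delta+1/\eta)\,q\,dk-d\sigma.
\end{align*}
Divide $I$ into three consecutive parts of equal $k_{-i}$-measure. Choose a point in the first part and a point in the last part at which $e_i\to1$, and integrate between them. The left side tends to zero, while the right side has lower limit at least $\eta\delta/3$. This is a contradiction.

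\paragraph{Step 5: conclusion.}
Choose $i_0$ with $H_{i_0}(x_0)=0$. The set $N=\{i:\Pi_{-i}(x_0)=0\}$ contains every $i\ne i_0$. Let $\eps>0$ satisfy $2n\eps<1$ and $\eps+1/(1+\delta)<1$. By Step~4 we can choose $y_0\in(x_0,x_1]$ so that $\theta_i\le\eps^2$ on $(x_0,y_0]$ for $i\in N$, and $k_{-i}([x_0,y_0])\le\eps$ for $i\notin N$.

Fix $x\in(x_0,y_0)$. Let $y$ be the first point of $[x,y_0]$ at which some $\Theta_i(x,y)$ equals $1$, and let $y=y_0$ if there is none. By \eqref{eq:mono} and the hypothesis, no $\mu_j$ charges $\{x\le b<w<y\}$. Hence $H_j(y)\le G_j(x)$. For $j\ne i$ it follows that $\theta_i\le H_j/G_j\le H_j/H_j(y)$ on $[x,y]$. For $i\in N$ we get $\theta_i\le\eps\sqrt{H_j/H_j(y)}$, so $\int_x^y\theta_i\,dk_j\le2\eps$ and
\[
\Theta_i(x,y)\le2n\eps<1.
\]
For $i\notin N$, \eqref{eq:pt} gives $\Theta_i(x,y)\le1/(1+\delta)+\eps<1$. Therefore $y=y_0$.

We have shown that $\Theta_i(b,y_0)\le2n\eps$ for $i\ne i_0$ and $b\in(x_0,y_0)$. The bound extends to $b\le x_0$ by monotone convergence, because $\theta_i=0$ on $[0,x_0]$. By hypothesis, then, $\mu_i(w\le y_0)=0$. So $H_i(0)=H_i(y_0)>0$ and $M_i(y_0)\le H_i(0)+2n\eps$. By \eqref{eq:pt},
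\[
\delta\le\xi(y_0)\le\sum_{i\ne i_0}\frac{2n\eps}{H_i(0)},
\]
which is false for small $\eps$.\qed

\subsection{Proof of Theorem~\ref{thm:corr}}
Put $m=n-1$. Let $\lambda$ be the law of $(V,B,W)$ under the common strategy when $V\sim F$, and let $H(x)=\lambda(B\le x,\ W\le x)$. We multiply each type's payoff by the marginal density of her value. Her expected payoff is then an integral against $g(v,\cdot)\,\lambda^{\otimes m}$, and we denote its equilibrium value by $U(v)$. Any event of positive $\lambda$-measure holds for all bidders at once with positive probability.

\paragraph{Step 1: the form of bids.}
We follow Lemma~3 of \citet{MPS}. If $\lambda(B>V)>0$, all bidders sometimes bid in this way, and the winner would rather abstain. So $B\le V$. Replacing $W$ by $V$ in an active pair then never hurts. It strictly helps a loser if all bidders satisfy $B<a<W<c<V$ for some constants $a,c$. It strictly helps the winner if all satisfy $B\le V<a<W$. Hence active pairs have $W=V$.

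Since no bid exceeds the value, $U$ is bounded away from zero on $\{v\ge t\}$ for each $t>\lv$. In particular $B<V$. The direct bids of passive pairs have no atom, since otherwise all bidders could tie there and one of them would gain by bidding slightly more. So $H$ is continuous.

Suppose for a contradiction that active pairs have positive measure. Then the relay is selected with positive probability, so $n\ge3$ by Proposition~\ref{prop:two}. Let $t_0$ be the essential infimum of active values. For $T>t_0$, let $\mu$ be the $\lambda$-law of $(B,V)$ restricted to active pairs with $V\le T$. Let $L$ and $K$ be its first and second marginals, and let $\kappa>0$ be its mass.

\paragraph{Step 2: $t_0=\lv$.}
Suppose $t_0>\lv$, and let $T\downarrow t_0$. The payoffs of the pairs $(b,v)$ under $\mu$ are bounded away from zero. Relay wins contribute only $O((T-t_0)\kappa)$, and direct wins contribute $O((v-b)H(b)^m)$. So $v-b$ and $H(b)$ are bounded away from zero, and $b<t_0$.

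Take a pair with $L([0,b])\ge\kappa/2$. Dropping the relay bid and raising $b$ slightly keeps the direct wins. It adds direct wins when one opponent uses a pair from $\mu$ with direct bid at most $b$ and all other opposing bids are at most $b$. This gains at least a fixed multiple of $\kappa$, so the deviation is profitable for $T$ near $t_0$.

\paragraph{Step 3: localization.}
A passive bid $b$ earns $O(H(b)^{m-1})$, and $m\ge2$. If $H(\lv)>0$, then by continuity $H(x)>0$ for some $x<\lv$, so all payoffs are bounded away from zero. But there are then passive bids with arbitrarily small $H(b)$, a contradiction. So $H(T)\to0$ as $T\downarrow\lv$.

It follows that the types whose two bids are at most $T$ tend uniformly to $\lv$. Rescale $g$ to equal $1$ at $(\lv,\dots,\lv)$. Given $\eps>0$, fix $T>\lv$ such that $|g-1|\le\eps$ whenever all bids of all bidders are at most $T$. From here on, constants in $O(\cdot)$ depend only on $n$.

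\paragraph{Step 4: the inequality for one pair.}
For $x\le T$, draw opponents independently from $\lambda$ conditioned on $\{B\le x,\ W\le x\}$. Let $\alpha_v(x)$ be the mean of $g(v,\cdot)$ over $m$ such opponents, and let $\gamma_{vv'}(x)$ be the mean of $g(v,v',\cdot)$ over $m-1$ of them. Set both to $1$ if $H(x)=0$. Put
\[
R(x)=\mu(b\le x<v),\qquad Y_v(x)=\int_{\{b'\le x<v'\}}\gamma_{vv'}(x)\,d\mu(b',v'),\qquad D_v=\alpha_vH+mY_v.
\]
We have $R(b)>0$ for $\mu$-almost every pair, as one sees by considering, for each rational $c$, the pairs with $b<c<v$. Direct bids give $U(v)\ge(v-x)H(x)^{m-1}D_v(x)$, while
\[
U(v)\le(v-b)\alpha_v(b)H(b)^m+m\int_b^v(v-t)\gamma_{vt}(t)H(t)^{m-1}\,dK(t).
\]
Dividing by $U(v)$, as in \citet{MPS}, we obtain for $\mu$-almost every pair
\begin{equation}\label{eq:one}
\frac{Y_v(b)}{D_v(b)}\le\int_b^v\frac{\gamma_{vt}(t)}{D_v(t)}\,dK(t).
\end{equation}
Insert an interval at each atom of $L$ and spread the atom uniformly over it. This leaves the right side of \eqref{eq:one} unchanged and can only lower the left side. We may therefore assume that $G:=H+R$ is continuous and starts from zero. Note that $G(x)=\lambda(B\le x,\ W\le T)$, so $dL\le dG$. Put $z=R/G$.

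\paragraph{Step 5: summing the inequalities.}
Define $\tilde\alpha_v(x)$ and $\tilde\gamma_{vv'}(x)$ in the same way as $\alpha_v(x)$ and $\gamma_{vv'}(x)$, but condition on $\{B\le x,\ W\le T\}$. The two conditional laws differ by $z$ in total variation, so $\alpha-\tilde\alpha$ and $\gamma-\tilde\gamma$ are $O(\eps z)$. Comparing two values of $x$ in the same way shows that $|d\tilde\alpha|$ and $|d\tilde\gamma|$ are at most $O(\eps)\,dG/G$. Hence $\tilde\alpha_vG^\tau$ is nondecreasing for a suitable positive $\tau=O(\eps)$.

We also have $D_v=\tilde\alpha_v(H+mR)(1+O(\eps z))$. Let $h_{vv'}=\tilde\gamma_{vv'}-1$, which is $O(\eps)$ and symmetric in $v,v'$. Then
\[
\frac{\tilde\alpha_v\gamma_{vv'}}{D_v}=\frac1G\left[\frac1{1+(m-1)z}+h_{vv'}+O(\eps z)\right].
\]
Multiply \eqref{eq:one} by $\tilde\alpha_v(b)G(b)^\tau$, bound this factor on the right by its value at $t$, and integrate against $\mu$. With $\psi(z)=z/(1+(m-1)z)$ and $dR=dL-dK$, the result is
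\begin{equation}\label{eq:sum}
\int G^\tau\psi(z)\,dR+X\le O(\eps)\int G^\tau z^2\,(dL+dK).
\end{equation}
Here $X$ collects the terms in $h$. By the symmetry of $h$,
\[
X=\frac12\iint_{\{b\vee b'<v\wedge v'\}}\Big[(G^{\tau-1}h_{vv'})(b\vee b')-(G^{\tau-1}h_{vv'})(v\wedge v')\Big]\,d\mu\,d\mu.
\]
Let $J=\int G^\tau z^2\,dG$. It is finite, and $J\ge\int G^\tau z^2\,dL>0$. Since $|d(G^{\tau-1}h_{vv'})|\le O(\eps)G^{\tau-2}\,dG$, Fubini's theorem gives $|X|\le O(\eps)\int R^2G^{\tau-2}\,dG=O(\eps)J$.

For continuous $\varphi$, put $\Phi(z)=\int_0^z\varphi$. The function $G^{1+\tau}\Phi(z)$ vanishes at both ends, because $G$ starts from zero and $R(T)=0$. The chain rule therefore gives
\[
\int G^\tau\varphi(z)\,dR=\int G^\tau\big[z\varphi(z)-(1+\tau)\Phi(z)\big]\,dG.
\]
For $\varphi=z^2$ the bracket is nonnegative when $\eps$ is small. So $\int G^\tau z^2\,dK\le\int G^\tau z^2\,dL\le J$. For $\varphi=\psi$ the bracket is at least $(m^{-2}-\tau)z^2/2$, because $m^{-2}\le\psi'\le1$. Thus \eqref{eq:sum} implies
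\[
\tfrac12(m^{-2}-\tau)\,J\le O(\eps)\,J,
\]
which is false for small $\eps$. Hence almost all pairs are passive. Against passive opponents, a direct bid earns what it earns in the stand-alone auction, so the direct bids form an equilibrium of that auction.\qed

\end{document}
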